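\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\mathfrak h}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathbb L}
\newcommand{\C}{\mathbb C}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\wt}{\widetilde t}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Aut}{Aut}

\title{Open $r$-spin cylinders with several boundary states,\\ and Wronskians of the Gelfand--Dikii wave function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tessler and Zhao constructed $\lfloor r/2\rfloor$ open $r$-spin disk theories, the one of level $\h$ having $\h+1$ boundary states, and they extended the theory of level $0$ to genus one. We construct the genus-one theory for every $r$ and every level. The construction rests on a canonical trivialization, stratum by stratum, of a power of each cotangent line.

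We prove a topological recursion relation for these theories and solve it by a determinant formula. We then show that the potential is the one-loop term of a formal Fourier transform of the Wronskian of $\h+1$ Gelfand--Dikii wave functions. For $\h=0$ this recovers the theorem of Tessler and Zhao.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background on $r$-spin theory and the Gelfand--Dikii hierarchy}

Witten \cite{Wit} conjectured, and Faber, Shadrin and Zvonkine \cite{FSZ} proved, that the closed $r$-spin intersection numbers are governed by the $r$th Gelfand--Dikii hierarchy. With $\partial=\partial/\partial T_1$, the relevant operator $L=\partial^r+\cdots$ and its wave function $\Phi$ are defined by
\begin{align*}
\frac{\partial L}{\partial T_n}&=\lambda^{n-1}[(L^{n/r})_+,L],& L|_{T_{\ge2}=0}&=\partial^r+\lambda^{-r}rT_1,\\
\frac{\partial\Phi}{\partial T_n}&=\lambda^{n-1}(L^{n/r})_+\Phi,&\Phi|_{T_{\ge2}=0}&=1.
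\end{align*}
The geometric variables $t^a_d$, for $0\le a\le r-1$ and $d\ge0$, are
\[
t^a_d=(-r)^{\frac{3k}{2(r+1)}-\frac12-d}\prod_{i=0}^d(a+1+ri)\,T_k,\qquad
t^{r-1}_{m-1}=(-r)^{\frac{m(r-2)}{2(r+1)}}m!\,r^m\,T_{mr},
\]
where $a\le r-2$ and $k=a+1+rd$ in the first formula. We write $\partial_{a,d}=\partial/\partial t^a_d$. Expand $\log\Phi=\sum_{g\ge0}\lambda^{g-1}\phi_g$, and put
\[
\Psi_g(t,x)=(-r)^{\frac{g-1}2}\phi_g\Big|_{t^{r-1}_d\mapsto(t^{r-1}_d-r\delta_{d,0}x)/\sqrt{-r}},\qquad
\Psi(t,x)=\exp\sum_{g\ge0}\lambda^{g-1}\Psi_g .
\]

The closed theory enters open recursions through its genus-zero extension \cite{BCT0}, in which one marking may have twist $-1$. For $0\le\nu\le r-1$ set
\[
\Omega^\nu_{a,d}(t)=\Big\langle\tau_0^{r-2-\nu}\,\tau^a_d\,\exp\Big(\sum t^b_e\tau^b_e\Big)\Big\rangle_0^{\mathrm{ext}},\qquad v^\nu=\Omega^\nu_{0,0}.
\]

\subsection{Open $r$-spin theories}

Intersection theory on moduli spaces of surfaces with boundary began with \cite{PST}. Buryak, Clader and Tessler \cite{BCT1,BCT2} constructed an $r$-spin disk theory in which all boundary markings have twist $r-2$, and proved that its potential is
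\[
F^o(t,x)=\Psi_0(t,x)-\Psi_0(t,0).
\]
They conjectured that $\Psi_g$ is the potential of a genus-$g$ theory for each $g\ge1$ \cite{BCT2,BCT3}. Tessler and Zhao \cite{TZ3} constructed the genus-one theory and proved that its potential is $\Psi_1$.

Their main tool, point insertion \cite{TZ1}, gives a disk theory for each \emph{level} $0\le\h\le\lfloor r/2\rfloor-1$ \cite{TZ2}. This theory has boundary insertions $\sigma_0,\dots,\sigma_\h$, where $\sigma_j$ has twist $r-2-2j$. Only $\h=0$ is treated in \cite{TZ3}. The introduction of that paper asks for a genus-one construction and a recursion at the other levels. It also notes that no link to an integrable hierarchy had been proposed for them; see also \cite{GKT}.

\subsection{This work: cylinder theories of every level}

Fix $r\ge2$ and a level $\h$, and put $N=\h+1$, so that $2N\le r$. Two conventions for the cotangent lines $\LL_i$ are in use, and we index them by $\kappa\in\{0,1\}$. If $\kappa=0$, all inserted points are kept, as in \cite{TZ2}. If $\kappa=1$, the inserted points of twist $0$ are forgotten, as in \cite{TZ3}. We treat both conventions and write $P=\{j:\kappa\le j\le\h\}$.

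\begin{thm}\label{thm:def}
Let $X$ be the glued moduli space of genus one and level $\h$, with internal twists $a_1,\dots,a_l$ and boundary insertions $\sigma_{j_1},\dots,\sigma_{j_k}$, with its boundary and its dimension jump locus removed. Let $\W$ be its Witten bundle, and suppose that $\rk\W+2D=\dim X$, where $D=\sum d_i$. For sufficiently divisible $M$, the bundle $E=\W\oplus\bigoplus_i(\LL_i^{\otimes M})^{\oplus d_i}$ has canonical multisections $\mathbf s$ in the sense of Definition \ref{def:can}. Their zero sets are compact, and
\[
\langle\tau^{a_1}_{d_1}\cdots\tau^{a_l}_{d_l}\sigma_{j_1}\cdots\sigma_{j_k}\rangle_1:=M^{-D}\int_Xe(E;\mathbf s)
\]
is independent of $M$ and of $\mathbf s$.
\end{thm}

The number is taken to be zero if the dimension condition fails. Let $F_0$ and $F_1$ be the exponential generating series of the numbers of genus zero and one, with $s_j$ recording $\sigma_j$. Define $\wt$ by
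\[
\wt^{\,j}_0=t^j_0-\partial_{s_j}F_0\quad(j\in P),
\]
leaving the other variables unchanged, and put
\begin{equation}\label{eq:D}
\mathcal D_{a,d}=\partial_{a,d+1}-\sum_{\nu=0}^{r-1}\Omega^\nu_{a,d}(\wt)\,\partial_{\nu,0}-\kappa\,(\partial_{a,d}F_0)\,\partial_{s_0}.
\end{equation}
The \emph{primary part} of a series is its restriction to $t^*_{\ge1}=0$.

\begin{thm}\label{thm:trr}
The primary part of $F_1$ is zero, and for all $a,d$,
\begin{equation}\label{eq:trr1}
\mathcal D_{a,d}F_1=\frac\kappa2\,\partial_{a,d}\partial_{s_0}F_0-\frac12\sum_{j\in P}\sum_{\nu=0}^{r-1}(\partial_{j,0}\Omega^\nu_{a,d})(\wt)\;\partial_{\nu,0}\partial_{s_j}F_0 .
\end{equation}
These conditions determine $F_1$. Explicitly,
\begin{equation}\label{eq:det}
F_1=\frac12\log\det\frac{\partial\bar\xi}{\partial\xi}-\frac12\log\det\big(\partial_{\mu,0}v^\nu\big)(\wt),
\end{equation}
where $\xi=\big((t^\nu_0)_{\nu\notin P},\,s_0,\dots,s_\h\big)$ and $\bar\xi=\big((v^\nu(\wt))_{\nu\notin P},\,\partial_{0,0}F_0,\dots,\partial_{\h,0}F_0\big)$.
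\end{thm}

To state the link with the hierarchy, take variables $x_1,\dots,x_N$. Put $\Delta(x)=\prod_{i<m}(x_m-x_i)$ and $S_j=\frac1{j+1}\sum_ix_i^{j+1}$ for $0\le j\le\h$. The normalized Wronskian
\[
Z(t,S)=e^{-N\Psi_0(t,0)/\lambda}\;\frac{\det\big((\lambda\partial_{0,0})^{m-1}\Psi(t,x_i)\big)_{i,m=1}^N}{\Delta(x)}
\]
is symmetric in the $x_i$, hence a series in the $S_j$. Consider
\begin{equation}\label{eq:fourier}
\widehat Z(t,s)=\int Z(t+Y,S)\,\exp\Big(-\frac1\lambda\sum_{j\in P}Y_js_j\Big)\prod_{j\in P}dY_j\,dS_j .
\end{equation}
Here $Y_j$ is added to $t^j_0$, and $S_0=s_0$ if $\kappa=1$. The integral stands for its formal stationary phase expansion, normalized as in \S\ref{ss:phase}. An overall sign convention for the orientations is fixed in Remark \ref{rmk:sign}.

\begin{thm}\label{thm:wave}
For every $r$, every level $\h$ and both values of $\kappa$,
\[
\log\widehat Z=\lambda^{-1}F_0+F_1+O(\lambda).
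\]
\end{thm}

\begin{thm}\label{thm:string}
The potential $F_1$ satisfies the dilaton equation
\[
\partial_{0,1}F_1=\sum t^a_d\,\partial_{a,d}F_1+\kappa s_0\,\partial_{s_0}F_1+\kappa-\frac N2 .
\]
If $\kappa=1$, it also satisfies the string equation $\partial_{0,0}F_1=\sum t^a_{d+1}\partial_{a,d}F_1$.
\end{thm}

When $\h=0$ and $\kappa=1$, the set $P$ is empty. Then \eqref{eq:trr1} is the recursion of \cite{TZ3}, so our numbers agree with theirs, and Theorem \ref{thm:wave} says that $F_1=\Psi_1$.

Two geometric ideas come from \cite{TZ3}. The first is that on cylinders $\rk\W<\dim X$, so the cotangent lines can supply boundary conditions where positivity of $\W$ fails. The second is to use sections of $\LL_i$ with two branches, attached to the two ways around the loop. We multiply the two branches, which removes all choices, and we impose the condition on the $p$th cotangent line only on strata of codimension $2p-2$. This replaces the inductive perturbation scheme of \cite{TZ3} and works at every level. Formula \eqref{eq:det} extends the one of Brauer and Buryak \cite{BB} for a single boundary state. Determinants like $Z$ are familiar as amplitudes of several branes in matrix models \cite{MMSS}.

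\subsection{Discussion: what remains open}

It is natural to conjecture that the coefficient of $\lambda^{g-1}$ in $\log\widehat Z$ is the potential of a geometric theory of level $\h$ for every $g$. We prove nothing about $g\ge2$: our trivialization of the cotangent lines uses the nowhere vanishing differential of a genus-one curve. Nor do we treat the bundles $\W^{\oplus m}$ of \cite{TZ2} for $m>1$, whose rank on cylinders can reach the dimension.

\subsection{Plan of the paper}

Section \ref{s:review} collects the results that we quote. Section \ref{s:rays} trivializes the cotangent lines on strata. The correlators are defined in \S\ref{s:def}, and the recursions are proved in \S\ref{s:trr}. Section \ref{s:wave} compares them with the Wronskian and proves the four theorems. The existence of canonical multisections is shown in \S\ref{s:exist}.

\section{Review of point insertion}\label{s:review}

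All homology is rational, and is twisted by the orientation sheaf of $\W$ where appropriate. We use multisections as in \cite[Appendix A]{BCT2}. We do not distinguish orbifold structures that differ only by extra isotropy at nodes.

\subsection{The glued moduli spaces}

A graded $r$-spin surface is a nodal surface with boundary, together with a real $r$-spin bundle $\mathcal S$ on its double and a \emph{grading}. The grading is an orientation of the real part of $J=\mathcal S^\vee\otimes\omega$ along the boundary, away from the special points; see \cite[\S2]{TZ1}. A special boundary point is \emph{legal} if the grading changes sign there. Exactly one half of each Neveu--Schwarz boundary node is legal. On a disk component with internal twists $a_i$ and boundary twists $b_j$,
\begin{equation}\label{eq:degJ}
\deg J=\frac{2\sum a_i+\sum b_j+2}r-2\ge-1,\qquad\deg J\equiv\#\{\text{legal points}\}\pmod2 .
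\end{equation}
A boundary marking has \emph{type} $j$ if it is legal of twist $r-2-2j$.

An \emph{$(r,\h)$-surface} is a finite collection of connected stable graded $r$-spin surfaces, its \emph{members}, whose boundary markings have types in $\{0,\dots,\h\}$. Some internal markings, the \emph{inserted points}, are paired with boundary markings by \emph{dashed lines}, twist $j$ being paired with type $j$. The other markings are labelled. The dashed lines connect the collection, and the genus counts the cycles they form as well as the genera of the members. No member may be a disk whose only markings are an inserted point and one boundary marking; point insertion never produces such a disk. In genus zero there are then at least two labelled markings.

A \emph{bubble} is a disk component whose special points are an inserted point and one boundary node. Consider a boundary node whose illegal half has twist $2j\le2\h$ and whose legal half is not on a bubble. \emph{Point insertion} detaches this node, turns the legal half into a marking, attaches a bubble at the illegal half, and draws a dashed line between the two new markings. Identifying the surfaces related by this operation glues finitely many orbifolds with corners into a compact space.

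The \emph{real boundary} of that space consists of the surfaces with a contracted boundary circle, a Ramond boundary node, or a Neveu--Schwarz boundary node of illegal twist greater than $2\h$. The \emph{dimension jump locus} is where $H^0(\mathcal S)\ne0$; it is empty in genus zero. We write $X$ for the complement of these two closed sets. It depends on the genus $g\in\{0,1\}$ and on the labelled markings, $l$ internal and $k$ on the boundary.

\medskip\noindent\textbf{(F1)} \cite[Theorems 4.12 and 4.13]{TZ1}. The real sections of $J$ form an orbifold vector bundle $\W$ on $X$, with
\[
\dim X=3g-3+k+2l,\qquad\rk\W=\frac{2\sum a_i+\sum b_j+(g-1)(r-2)}r\equiv\dim X\pmod2 .
\]
The cotangent lines at the labelled internal markings $z_i$ form line bundles $\LL'_i$ on $X$. Give each piece the product of the canonical relative orientations of its members, times $-1$ for each dashed line. Then glued faces receive opposite orientations. Hence $X$ has a twisted Borel--Moore fundamental class $[X]$.

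\medskip
All twists are less than $r$, so
\begin{equation}\label{eq:deficit}
\rk\W<\dim X\qquad\text{if }g=1.
\end{equation}

\subsection{Tails}

A \emph{tail} is a tree of spheres joined to the rest of its member by a single internal node, its \emph{tail node}. Tails may be nested. Let $X^{[p]}\subseteq X$ be the closed set of surfaces with at least $p$ tail nodes. It has codimension $2p$.

Take a surface with exactly $p$ tail nodes. Normalize them, erase the dashed lines ending on tails, and regard the half-nodes and the ends of the erased lines as labelled markings. The surface falls into \emph{factors}. Some are spheres, each with a distinguished half-node, its \emph{anchor}, facing the boundary. The others are $(r,\h)$-surfaces without tails, which we call \emph{open} factors. At most one factor has genus one. At a tail node the anchor has twist $r-2-\nu$ and the other half has twist $\nu$, with $0\le\nu\le r-1$.

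To the combinatorial type of this decomposition we attach the product $K=\prod_uK_u$ of the moduli spaces of the factors. Here $K_u$ is a compact closed $r$-spin moduli space for a sphere, and a space of the form $X$ for an open factor. We also refer to $K$ itself as a \emph{stratum} with $p$ tail nodes. Regluing gives a proper map $\iota\colon K\to X^{[p]}$, and $X^{[p]}\setminus X^{[p+1]}$ is the disjoint union of the parts of the spaces $K/\Aut K$ with no further tail node.

\medskip\noindent\textbf{(F2)} \cite[Propositions 2.20, 3.1, 3.3 and Corollary 3.20]{TZ1}. The bundle $\iota^*\W$ is an iterated extension of the Witten bundles $\W_u$ of the factors. The spheres account for the subbundle of sections vanishing on the open factors. The relative orientation induced on $K$ is $(-1)^e$ times the product orientation, where $e$ is the number of erased lines.

\medskip
For a sphere let $[K_u]$ be $r$ times the orbifold fundamental class, as in the definition of the closed correlators. Put $[K]=(-1)^e|\Aut K|^{-1}\iota_*\prod_u[K_u]$. For $p=1$, the factor $r$ accounts for the ramification of the spin moduli space along the stratum. Thus $[K]$ is the divisor of the smoothing parameter of the node of the underlying coarse surface; compare \cite[\S5.1]{TZ3}.

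\subsection{The cotangent lines and the genus-zero numbers}

If $\kappa=1$, call a tail \emph{bare} for $z_i$ when it carries $z_i$ and all its other markings are inserted points of twist $0$. If $\kappa=0$, no tail is bare. Let $z_i^\flat$ be the point at which the largest bare tail is attached to the rest of the surface, or $z_i$ itself if there is no bare tail. The bundle $\LL_i$ has fibre $T^*_{z_i^\flat}$. The natural map $\LL_i\to\LL'_i$ vanishes simply along the strata with a bare tail and is an isomorphism elsewhere \cite[\S3.1]{TZ3}. Point insertion does not change tails, so $\LL_i$ is defined on $X$.

\medskip\noindent\textbf{(F3)} \cite[\S3]{TZ2}. For $g=0$ the bundle $\W$ has \emph{positive} multisections. Near a point of the real boundary, their branches are positive for the grading on boundary intervals running through the necks of the removed nodes, or on the short boundary circle. This condition is convex and forces the zero set to be compact. It therefore defines a compactly supported Euler class $e(\W)$.

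\medskip
The genus-zero correlators are $\int_Xe(\W)\prod c_1(\LL_i)^{d_i}$. The primary ones do not depend on $\kappa$.

\medskip\noindent\textbf{(F4)} \cite{TZ2}. A primary genus-zero correlator containing $\tau^j_0$ with $j\le\h$ vanishes, with the single exception $\langle\tau^j_0\sigma_j\rangle_0=1$.

\subsection{The theory with one boundary state}

Give $t^a_d$ weight $r-a-rd$, give $x$ weight $1$, and give $s_j$ and $S_j$ weight $j+1$. By the dimension constraints, $F_0$ and $F^o$ have weight $r+1$, and $\Omega^\nu_{a,0}$ has weight $r+a-\nu$. Put
\[
\mathcal D^c_{a,d}=\partial_{a,d+1}-\sum_\nu\Omega^\nu_{a,d}(t)\,\partial_{\nu,0},\qquad
\mathcal D^o_{a,d}=\mathcal D^c_{a,d}-(\partial_{a,d}F^o)\,\partial_x,\qquad\bar x=\partial_{0,0}F^o .
\]

\medskip\noindent\textbf{(F5)} The operators $\mathcal D^c_{a,d}$ annihilate every $\Omega^\mu_{b,e}$ \cite[Lemma 3.6]{BCT0}. The closed extended Witten class pulls back under forgetting a point of twist $0$, and $\langle\tau_0^{r-2-\nu}\tau_0^a\tau_0^0\rangle_0^{\mathrm{ext}}=\delta^\nu_a$. The operators $\mathcal D^o_{a,d}$ annihilate all first derivatives of $F^o$ \cite[Theorem 4.1]{BCT2}. The series $F^o$ is divisible by $x$, and by \cite[Theorem 1.2]{BCT2} its primary part is
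\begin{equation}\label{eq:Fo}
-\frac{x^{r+1}}{r+1}+\sum_at^a_0\frac{x^{a+1}}{a+1}+O(t^2).
\end{equation}
Finally, $\Psi_1$ has zero primary part, and $\mathcal D^o_{a,d}\Psi_1=\frac12\partial_{a,d}\partial_xF^o$ \cite[\S\S3.2 and 3.4]{BCT3}.

\medskip
A series is determined by its primary part and its images under all $\mathcal D^o_{a,d}$. This has two consequences, both as in \cite{BB}. First, $v$ and $\bar x$ have primary parts $t_0$ and $x$, so
\begin{equation}\label{eq:inv}
\text{each first derivative of $F^o$ equals its primary part evaluated at $(v,\bar x)$.}
\end{equation}
Second, differentiating $\mathcal D^o_{a,d}\bar x=0$ in $x$ gives $\mathcal D^o_{a,d}\log\partial_x\bar x=\partial_{a,d}\partial_xF^o$. Hence
\begin{equation}\label{eq:Psi1}
\Psi_1=\tfrac12\log\partial_x\bar x .
\end{equation}

\section{Relative cotangent lines and their canonical rays}\label{s:rays}

\subsection{The rays}

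Suppose that an $(r,\h)$-surface has genus one. If one member is a cylinder, its \emph{core} is the smallest subcurve of genus one in its double. Otherwise the graph formed by the components, nodes and dashed lines has a unique cycle. We call this core or cycle the \emph{loop}.

\begin{dfn}\label{def:ray}
Let $z$ be a labelled internal marking of a factor, other than an anchor. We define a ray $\theta_z\subset(T_z^*)^{\otimes n}$, for some $n\ge1$.

If $z$ lies on a core, then $n=2$ and $\theta_z$ is spanned by $-\alpha(z)^2$, where $\alpha$ is a nonzero real section of the dualizing sheaf of the double.

Otherwise $z$ lies on a sphere factor or on a disk component. Choose a coordinate $\zeta$ with $\zeta(z)=0$, which sends the anchor to $\infty$ or identifies the component with the unit disk. Then $\theta_z$ is spanned by
\[
\frac{d\zeta^{\,n}}{\rho_1\cdots\rho_n},
\]
where $\rho_1,\dots,\rho_n$ are the coordinates of the following special points of the component.
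\begin{itemize}
\item If the factor is a sphere or has genus zero, there is one point for each labelled marking other than $z$ and the anchor. It is that marking itself, or the special point through which it is reached.
\item If the factor has genus one, then $n=2$. For a component on the cycle, take its two special points on the cycle. For any other component, take twice the special point leading to the loop.
\end{itemize}
\end{dfn}

The ray does not depend on the choice of $\alpha$ or $\zeta$. If $z$ lies on a disk member of a genus-one surface, the \emph{roots} of $z$ are the two markings of that member on the cycle, or twice the marking leading to the loop. If $z$ lies on a cylinder member, it has no roots. For another marking $\rho$ of a disk member containing $z$, let $\omega_\rho\in T^*_z$ be the value at $z$ of the differential on the double with simple poles of residue $1$ at $\bar z$ and $-1$ at $\rho$.

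\begin{lem}\label{lem:cont}
The ray $\theta_z$ is continuous on the locus without tails in the moduli space of each factor.
\end{lem}

\begin{proof}
This is clear for spheres. On a disk member, $\omega_\rho$ is a continuous section of the cotangent line. In the coordinate above it equals $d\zeta/\rho'$, where $\rho'$ is the special point of the component of $z$ leading to $\rho$. Thus $\theta_z$ is spanned by a product of such sections, and is continuous on each piece where $z$ lies on a disk member.

On a cylinder member, forgetting the other markings does not change $\theta_z$. We have $\alpha(z)\neq 0$ whenever $z$ is on the core. So we need only let $z$ approach a smooth boundary point. Use the coordinate $w=\int\alpha$ there, and write $z-\bar z=2iy$. The function $\zeta=(w-z)/(w-\bar z)$ becomes a coordinate on the limiting disk, with the node at $\rho=1$. At $z$ we have $d\zeta^2=-\alpha^2/4y^2$, which proves continuity.

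It remains to compare glued faces. Point insertion does not change the component of $z$. It also preserves the points $\rho_m$, so the only case to check is that of a node on the core, with $z$ on the core. The core is then a necklace of disks, which becomes the cycle after insertion. On the component of $z$,
\[
\alpha=c\Big(\frac{d\zeta}{\zeta-\rho_1}-\frac{d\zeta}{\zeta-\rho_2}\Big),\qquad c\in\mathbb R\setminus\{0\},\quad|\rho_1|=|\rho_2|=1 .
\]
Since $|\rho_1-\rho_2|^2=-(\rho_1-\rho_2)^2/\rho_1\rho_2$, we get $-\alpha(z)^2=c^2|\rho_1-\rho_2|^2\,d\zeta^2/\rho_1\rho_2$. The two definitions agree.
\end{proof}

\subsection{Their divisors}

Let $M$ be divisible by all the exponents $n$ that occur on $X$. By Lemma \ref{lem:cont}, the powers of the rays $\theta_{z_i^\flat}$ give a continuous field of rays $\theta_i\subset\LL_i^{\otimes M}$ on $X^{[p]}\setminus X^{[p+1]}$, for each $p$. Take the relative Chern class in $H^2(X^{[p]},X^{[p]}\setminus X^{[p+1]})$ and divide it by $M$. Cap product with this class is an operator
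\[
\widehat\psi_i\colon H^{\BM}_m(X^{[p]})\longrightarrow H^{\BM}_{m-2}(X^{[p+1]}).
\]
It is independent of $M$. After pushing forward to $X$, it is cap product with $c_1(\LL_i)$.

\begin{lem}\label{lem:div}
Let $K$ run over the strata with one tail, which carries $z_i$. Let $n_K$ be the number of roots of $z_i$ on the tail, counted with multiplicity. Let $\beta_K=1$ if the tail is bare for $z_i$, and $\beta_K=0$ otherwise. If $g=1$, then
\[
\widehat\psi_i[X]=\sum_K\Big(1-\frac{n_K}2-\beta_K\Big)[K].
\]
If $g=0$, choose another labelled marking $\bullet$, and let both roots be the marking of the member of $z_i$ which equals or leads to $\bullet$. Then the same sum represents $c_1(\LL_i)\cap[X]$.
\end{lem}

\begin{proof}
A class of top degree on $X^{[1]}$ is determined by its multiplicities at general points. Off $X^{[1]}$ we have $\LL_i=\LL'_i$, and the square of this bundle is trivialized by the product of the $\omega_\rho$ over the two roots, or by $-\alpha(z_i)^2$. As sections of $(\LL'_i)^{\otimes2}$, these extend without zeros over tails that do not carry $z_i$.

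Suppose that $z_i$ is on the tail. Take a coordinate $w$ centred at the node and a coordinate $w'$ on the tail, with $w=qw'$ for the smoothing parameter $q$. Then $dw'$ is a frame of $\LL'_i$. A differential which is regular and nonzero at the node has at $z_i$ the value $q\,dw'$, up to a unit. This applies to $\alpha$, and to $\omega_\rho$ when $\rho$ is off the tail. When $\rho$ is on the tail, $\omega_\rho$ is a unit times $dw'$. The multiplicity for $\LL'_i$ is therefore $(2-n_K)/2$. Passing to $\LL_i$ subtracts $\beta_K$.
\end{proof}

\section{Definition of the correlators}\label{s:def}

\subsection{Canonical multisections}

Assume that $\rk\W+2D=\dim X$, and let $K$ be a stratum with $D$ tail nodes. Then $\rk\W=\dim K$. Choose a splitting $\iota^*\W\cong\bigoplus\W_u$ of the extensions in (F2). A multisection of $\iota^*\W$ is \emph{split} if it is a sum of multisections $w_u$ pulled back from the $K_u$, such that:
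\begin{itemize}
\item $w_u$ is positive when $u$ is an open factor of genus zero;
\item when $u$ is a sphere or has genus zero, $w_u$ is transverse to zero on all faces and strata of $K_u$.
\end{itemize}
Nothing is required on a factor of genus one.

There are two cases. If $\rk\W_u=\dim K_u$ for all $u$, then by \eqref{eq:deficit} no factor has genus one. A split multisection then has finitely many zeros, none over $X^{[D+1]}$, and its compactly supported Euler class is $e_K=\prod_ue(\W_u)$. Otherwise $\rk\W_u>\dim K_u$ for some $u$, which by \eqref{eq:deficit} is not of genus one. A split multisection then has no zeros, and its class is $e_K=0$. In both cases $e_K$ is independent of all choices.

\begin{dfn}\label{def:can}
Let $\gamma=(i_1,\dots,i_D)$ be a sequence in which each $i$ occurs $d_i$ times. A multisection $\mathbf s=(w,y_1,\dots,y_D)$ of $E=\W\oplus\bigoplus_p\LL_{i_p}^{\otimes M}$ is \emph{$\gamma$-canonical} if:
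\begin{enumerate}
\item each $y_p$ is a continuous section, which on $X^{[p-1]}\setminus X^{[p]}$ is nonzero and lies in the ray $\theta_{i_p}$;
\item for each stratum $K$ with $D$ tail nodes, $\iota^*w$ is joined to a split multisection by a homotopy with compact zero set.
\end{enumerate}
It is \emph{canonical} if it is $\gamma$-canonical for some $\gamma$.
\end{dfn}

\begin{prop}\label{prop:exist}
For every $\gamma$ there is a $\gamma$-canonical multisection.
\end{prop}

The proof is given in \S\ref{s:exist}. By the first condition and induction on $p$, the common zeros of $y_1,\dots,y_p$ lie in $X^{[p]}$. By the second, the zeros of $w$ in $X^{[D]}$ form a compact set. So $\mathbf s$ has compact zero set, and we may define
\[
\Big\langle\prod\tau^{a_i}_{d_i}\prod\sigma_{j_m}\Big\rangle^\gamma_1=M^{-D}\int_Xe(E;\mathbf s).
\]
The integral is the signed number of zeros of a transverse perturbation of $\mathbf s$. It depends only on $\mathbf s$ outside a compact set, so Definition \ref{def:can} acts as a boundary condition along the real boundary and the dimension jump locus.

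Since $X^{[D+1]}$ has codimension two in $X^{[D]}$, every class $C$ of top degree in $H^{\BM}_*(X^{[D]})$ is uniquely a sum $\sum_K\iota_*C_K$ with $C_K$ invariant under $\Aut K$. Put
\[
\ev(C)=\sum_K\int_{C_K}e_K .
\]
We define $\ev$ in the same way on the moduli space of any factor, and set it to zero when the degree of $C$ differs from the rank of the Witten bundle. By the description of $e_K$, the functional $\ev$ is multiplicative on products of cycles on the factors of a stratum.

\begin{lem}\label{lem:loc}
For every $\gamma$-canonical $\mathbf s$,
\begin{equation}\label{eq:loc}
M^{-D}\int_Xe(E;\mathbf s)=\ev\big(\widehat\psi_{i_D}\cdots\widehat\psi_{i_1}[X]\big).
\end{equation}
In particular, the left side depends at most on $\gamma$.
\end{lem}

\begin{proof}
The class $e(E;\mathbf s)$ is the product of the Euler classes of the summands, each supported on the zero set of its component of $\mathbf s$. By the first condition, the class of $y_p$ acts on cycles in $X^{[p-1]}$ as $M\widehat\psi_{i_p}$. By the second, the class of $w$ pulls back to $e_K$ on each $K$.
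\end{proof}

\subsection{The genus-zero case}

\begin{lem}\label{lem:g0split}
On the moduli space of a sphere or of an open factor of genus zero, $\ev(C)=\int_Ce(\W)$. In particular, for $g=0$ the number \eqref{eq:loc} is the genus-zero correlator.
\end{lem}

\begin{proof}
For a sphere this is multiplicativity of the Euler class. In the open case, positivity concerns only the values of a section along the boundary of the surface. By (F2), these values are determined by the components in the open factors. Thus a split multisection on $K$ and the pullback of a positive multisection both satisfy the positivity condition near the real boundary. By convexity, the straight-line homotopy between them has compact zero set. Hence $\iota^*e(\W)=e_K$.
\end{proof}

We will need two more facts about genus-zero numbers.

\begin{lem}\label{lem:base}
\textup{(a)} Genus-zero correlators without boundary insertions vanish.

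\textup{(b)} $\langle\tau^N_0\sigma_i\sigma_{\h-i}\rangle_0=\pm1$ for $0\le i\le\h$.
\end{lem}

\begin{proof}
(a) The disk components of a surface in $X$, each taken with its tails, form a tree whose edges are the boundary nodes and the dashed lines. Each edge has exactly one legal end, and there are no other legal points. So some disk component has no legal point. By \eqref{eq:degJ}, $J$ has even nonnegative degree on it, and hence a section which is positive along its whole boundary. This section extends over its tails by (F2), and by zero to the other components.

Consider sections of $\W^\vee$ which are nonnegative combinations of evaluations at nonspecial boundary points, with signs given by the grading. Locally on $X$, choose one such point on each disk component other than a bubble. A partition of unity then gives a section $\eta_0$ of this kind which involves every component without legal points. Let $w$ be a positive multisection. In the same way, (F3) gives a section $\eta_1$ of this kind with $\eta_1(w)>0$ outside a compact set.

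For a large positive function $c$, the section $\eta=\eta_0+c\eta_1$ satisfies $\eta(w)>0$ outside a compact set. It is nowhere zero, because it is positive on the section found in the first paragraph. The straight-line homotopy from $w$ to the metric dual of $\eta$ has compact zero set. Therefore $e(\W)=0$.

(b) Moving an inserted point to the boundary connects any piece of $X$ to a piece with fewer dashed lines. The only piece without dashed lines is the interval $\Mbar_{0,2,1}$. On it $\deg J=0$, so $\W$ is a line bundle, and a generator has opposite signs on the two boundary arcs. At each end of the interval, $z$ approaches one of the arcs.

If $r\ge2N+2$, the resulting node has illegal twist $2N$. If $r=2N+1$, it is Ramond. In both cases the end lies in the real boundary, and a positive multisection is positive on the arc that $z$ approaches.

If $r=2N$, the half-node next to $z$ is illegal of twist $2\h$. Point insertion then attaches a second interval, which parametrizes disks carrying $z$ and one inserted point, and which ends at a contracted boundary. Along it $\deg J=0$ on these disks, so the sign of the generator on their boundary is constant. We reach the same conclusion.

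In all cases $X$ is an interval, and a positive multisection has opposite signs at its two ends.
\end{proof}

\begin{rmk}\label{rmk:sign}
Multiplying all relative orientations by $(-1)^{k+g-1}$ preserves (F1)--(F4). We fix this overall sign by requiring $\langle\tau_0^N\sigma_0\sigma_\h\rangle_0=1$. For $\h=0$ this is the convention of \cite{BCT2,TZ3}.
\end{rmk}

\section{Topological recursion relations}\label{s:trr}

\begin{prop}\label{prop:trr}
\textup{(a)} The operators $\mathcal D_{a,d}$ annihilate all first derivatives of $F_0$.

\textup{(b)} Let $\gamma=(i_1,\dots,i_D)$, and let $z_{i_1}$ carry $\tau^a_{d+1}$. Then $\langle\tau^a_{d+1}\cdots\rangle_1^\gamma$ is given by the corresponding coefficient of \eqref{eq:trr1}, where every other genus-one number is taken with the ordering induced by $(i_2,\dots,i_D)$.
\end{prop}

For $\kappa=0$, part (a) is the recursion of \cite{TZ2}.

\begin{proof}
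Put $i=i_1$. In genus zero, let $\bullet$ be the marking corresponding to the extra derivative. By Lemmas \ref{lem:div}, \ref{lem:loc} and \ref{lem:g0split}, the correlator equals
\[
\sum_Km_K\,\ev\big(\widehat\psi_{i_D}\cdots\widehat\psi_{i_2}[K]\big),\qquad m_K=1-\frac{n_K}2-\beta_K .
\]
Each $K$ has one sphere factor. Call the open factor to which it is attached the \emph{adjacent} factor.

\medskip\noindent\textbf{Step 1.} We factor the term of $K$. Each $\LL_m$ restricts to a bundle pulled back from one factor, as follows.
\begin{itemize}
\item If $z_m$ is on an open factor, it is the corresponding bundle of that factor. Indeed, a tail containing both $z_m$ and the new half-node is not bare, whether it is viewed in $X$ or in the factor.
\item If $z_m$ is on the sphere and the tail is not bare, it is the cotangent line of the sphere. For $\kappa=1$ this is taken after forgetting the inserted points of twist $0$.
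\item If the tail is bare, $\LL_i$ is the bundle of the new half-node on the adjacent factor.
\end{itemize}
On any deeper stratum, $\theta_m$ depends only on the factor containing $z_m^\flat$. So the relative Chern classes are also pulled back from a single factor, and $\widehat\psi_m$ acts on a product cycle through that factor alone.

By multiplicativity of $\ev$, the term of $K$ is $(-1)^e|\Aut K|^{-1}$ times a product over the factors. By Lemma \ref{lem:g0split}, the sphere and the genus-zero factors contribute their usual integrals. By Lemma \ref{lem:loc}, a genus-one factor contributes its correlator for the induced ordering.

\medskip\noindent\textbf{Step 2.} Let $\kappa=1$, and suppose that the tail carries an inserted point of twist $0$. The integrand on the sphere is then pulled back under forgetting this point. It therefore vanishes unless the sphere has exactly three special points. In that case the tail is bare and the sphere contributes $1$. The adjacent factor then has the insertion $\tau^a_d$ at the half-node.

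Apart from these three-pointed bare tails, we need only consider tails whose inserted points have twists in $P$. This holds for either value of $\kappa$.

\medskip\noindent\textbf{Step 3.} An inserted point of twist $j$ on the tail which is not a root leads to a separate genus-zero factor with an additional insertion $\sigma_j$. With the sign of the erased line, it contributes $-\partial_{s_j}F_0$. Such a factor contains one of the original labelled markings, so it creates no automorphisms. By Taylor's formula, summing over all unordered collections of these factors replaces $t$ by $\wt$ in the generating series of the sphere.

In genus one, the strata with nonzero contribution are the following.
\begin{itemize}
\item The tail is not bare and $n_K=0$. Then $m_K=1$ and the adjacent factor has genus one. The sum of these terms is $\sum_\nu\Omega^\nu_{a,d}(\wt)\,\partial_{\nu,0}F_1$.
\item The tail is not bare and $n_K=1$. Then $m_K=\frac12$. The root on the tail is an inserted point of some twist $j\in P$, and erasing its line cuts the cycle. The adjacent factor has genus zero, with additional insertions $\tau_0^\nu$ and $\sigma_j$. The sum is $-\frac12\sum_{j\in P}\sum_\nu(\partial_{j,0}\Omega^\nu_{a,d})(\wt)\,\partial_{\nu,0}\partial_{s_j}F_0$.
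\item The tail is bare and $n_K=1$. Then $m_K=-\frac12$, and the erased line gives another sign. The sum is $\frac\kappa2\partial_{a,d}\partial_{s_0}F_0$.
\item The tail is bare and $n_K=2$. Then $m_K=-1$, and the erased line leads to a factor of genus one. The sum is $\kappa\,\partial_{a,d}F_0\,\partial_{s_0}F_1$.
\end{itemize}
Adding these terms proves (b).

In genus zero $n_K\in\{0,2\}$, so only the first and last cases occur, with the marking $\bullet$ in place of the loop. They give
\[
\partial_{a,d+1}\partial_\bullet F_0=\sum_\nu\Omega^\nu_{a,d}(\wt)\,\partial_{\nu,0}\partial_\bullet F_0+\kappa\,\partial_{a,d}F_0\,\partial_{s_0}\partial_\bullet F_0,
\]
which is (a).
\end{proof}

\section{Comparison with the Wronskian}\label{s:wave}

\subsection{The stationary phase expansion}\label{ss:phase}

Write $\bar x_i=\bar x(t,x_i)$. We have $(\lambda\partial_{0,0})^{m-1}\Psi=\big((\partial_{0,0}\Psi_0)^{m-1}+O(\lambda)\big)\Psi$, and $\partial_{0,0}\Psi_0-\bar x$ does not depend on $x$. Together with \eqref{eq:Psi1}, this gives $\log Z=\lambda^{-1}f_0+f_1+O(\lambda)$, where
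\begin{equation}\label{eq:f}
f_0=\sum_{i=1}^NF^o(t,x_i),\qquad e^{2f_1}=\Big(\frac{\Delta(\bar x)}{\Delta(x)}\Big)^2\prod_{i=1}^N\frac{\partial\bar x_i}{\partial x_i}.
\end{equation}

The series $f_0$ has weight $r+1>2N$ and vanishes at $S=0$. By \eqref{eq:Fo}, its terms of degree at most two in $(t,S)$ are therefore $\sum_{j\le\h}t_0^jS_j$. So the phase
\[
f_0(t+Y,S)-\sum_{j\in P}Y_js_j
\]
has a unique formal critical point in $(Y_j,S_j)_{j\in P}$. At this point $S=s$ up to terms of higher order. Let $H$ be the Hessian determinant in these variables, divided by its value at the origin. By definition, the expansion of \eqref{eq:fourier} begins $\log\widehat Z=\lambda^{-1}\widehat F_0+\widehat F_1+O(\lambda)$, where $\widehat F_0$ is the critical value and
\[
\widehat F_1=f_1-\tfrac12\log H\qquad\text{at the critical point.}
\]
Differentiating the critical value gives, for $j\in P$,
\begin{equation}\label{eq:env}
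\partial_{s_j}\widehat F_0=-Y_j,\qquad\partial_{j,0}\widehat F_0=s_j,\qquad\partial_{a,d}\widehat F_0=\sum_i(\partial_{a,d}F^o)(t+Y,x_i).
\end{equation}
We will also use the chain rule in the form
\begin{equation}\label{eq:chain}
(\partial_xF^o)(t,x_i)=\sum_{j=0}^\h\frac{\partial f_0}{\partial S_j}\,x_i^{\,j}.
\end{equation}

\begin{lem}\label{lem:model}
The series $\widehat F_0$ satisfies Proposition \ref{prop:trr}\textup{(a)}, with $\widehat F_0$ in place of $F_0$ throughout. Its primary part does not depend on $\kappa$, and $\partial_{N,0}\partial_{s_0}\partial_{s_\h}\widehat F_0(0)=1$.
\end{lem}

\begin{proof}
By \eqref{eq:env}, the shifted variables formed from $\widehat F_0$ are $t+Y$. By (F5),
\begin{equation}\label{eq:oneform}
d(\partial_{a,d+1}F^o)=\sum_\nu\Omega^\nu_{a,d}\,d(\partial_{\nu,0}F^o)+\partial_{a,d}F^o\,d(\partial_xF^o).
\end{equation}
Evaluate this at $(t+Y,x_i)$ and sum over $i$. By \eqref{eq:chain}, at the critical point $\partial_xF^o$ has the same value $\kappa\,\partial_{s_0}\widehat F_0$ for every $i$. The recursion now follows from \eqref{eq:env}.

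The primary part of $f_0$ involves $t^0_0$ only through the term $t_0^0S_0$. So for $\kappa=0$, the variable $Y_0$ merely imposes $S_0=s_0$, which proves the second claim.

Finally, set $t=0$. By weights, the terms of the primary part of $\partial_{N,0}F^o$ other than $x^{N+1}/(N+1)$ involve some $t_0^b$ with $b\ge r-N\ge N$, and these variables are not shifted. Newton's identities then give
\[
\partial_{N,0}\widehat F_0=\frac1{N+1}\sum_ix_i^{N+1}=\frac12\sum_{i+j=\h}s_is_j+O(s^3).\qedhere
\]
\end{proof}

\subsection{The leading term}

The genus-one recursion has coefficients built from $F_0$, so we identify this series first.

\begin{prop}\label{prop:F0}
$F_0=\widehat F_0$.
\end{prop}

\begin{proof}
Both series start in degree two and satisfy the genus-zero recursion, which determines them from their primary parts. So we restrict to primary variables, written $t^a$, and may take $\kappa=0$. By (F4),
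\[
F_0=\sum_{j\le\h}t^js_j+G,\qquad G\in R:=\C[t^N,\dots,t^{r-1},s_0,\dots,s_\h].
\]
The functions $\wt^{\,\nu}$ and $p_\nu=\partial F_0/\partial t^\nu$ lie in $R$. For $j\le\h$ we have $\wt^{\,j}=-\partial_{s_j}G$ and $p_j=s_j$.

\medskip\noindent\textbf{Step 1.} We show that $\wt$ is a local coordinate system at a general point. The entry $\partial_{s_i}\partial_{s_j}G$ has weight $r-1-i-j$, which lies strictly between $0$ and $2(r-N)$. On the $t^N$-axis it therefore vanishes unless $i+j=\h$. In that case it equals $\pm t^N$, by Lemma \ref{lem:base}(b). Hence $\det(\partial_{s_i}\partial_{s_j}G)\ne0$.

\medskip\noindent\textbf{Step 2.} We express $p$ in terms of $\wt$. The recursion says that $\sum_\nu\Omega^\nu_{a,0}(\wt)\,dp_\nu$ is exact, so
\begin{equation}\label{eq:wdvv}
\sum_\nu d\Omega^\nu_{a,0}\wedge dp_\nu=0\qquad(0\le a\le r-1).
\end{equation}
The function $p_\nu$ has weight $\nu+1$. Contracting \eqref{eq:wdvv} with the Euler field gives
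\begin{equation}\label{eq:GM}
\sum_\nu(r+a-\nu)\,\Omega^\nu_{a,0}\,dp_\nu=\sum_\nu(\nu+1)\,p_\nu\,d\Omega^\nu_{a,0}.
\end{equation}
This is an analogue of the Gauss--Manin system of a Frobenius manifold \cite{Dub}. On the $\wt^{\,0}$-axis, the matrix on the left is $r\wt^{\,0}$ times the identity, by (F5). So it is generically invertible, and the local solutions of the linear system \eqref{eq:GM} form a space of dimension at most $r$.

By \eqref{eq:Fo}, $-\partial_xF^o(\wt,x)$ is a monic polynomial of degree $r$ in $x$ whose coefficients generate $\C[\wt\,]$. In this proof, let $x_1,\dots,x_r$ be all of its roots. Then $\C[\wt\,]$ is the ring of symmetric polynomials in them. Apply the exterior derivative to \eqref{eq:oneform} and restrict to $x=x_i$. This shows that each vector $\big(\partial_{\nu,0}F^o(\wt,x_i)\big)_\nu$ solves \eqref{eq:wdvv}, and being homogeneous, it solves \eqref{eq:GM}. Moreover,
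\begin{equation}\label{eq:tri}
\partial_{\nu,0}F^o=\frac{x^{\nu+1}}{\nu+1}+\big(\text{a $\C[\wt\,]$-linear combination of }x,\dots,x^\nu\big),
\end{equation}
so these $r$ solutions are independent. Hence there are constants $c_i$ with
\begin{equation}\label{eq:p}
p_\nu=\sum_{i=1}^rc_i\,\partial_{\nu,0}F^o(\wt,x_i).
\end{equation}

\medskip\noindent\textbf{Step 3.} We show that the $c_i$ take two values. Formula \eqref{eq:p} embeds $R$ in $\C[x_1,\dots,x_r]$ as a graded subring containing the symmetric polynomials. Let $\Gamma$ be the group of permutations fixing $(c_1,\dots,c_r)$. Then $R\subseteq\C[x]^\Gamma$. The stabilizer of $s_0=\sum c_ix_i$ is exactly $\Gamma$, so the two rings have the same fraction field. As $R$ is normal and $\C[x]^\Gamma$ is integral over it, they are equal.

If the $c_i$ take their values with multiplicities $n_1,n_2,\dots$, then $\C[x]^\Gamma$ is a polynomial ring with generators of degrees $1,\dots,n_1,1,\dots,n_2,\dots$. The generators of $R$ have degrees $1,\dots,N,1,\dots,r-N$. So there are two blocks of indices: a first block of size $N$ with value $c$, and a second of size $r-N$ with value $c'\ne c$.

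\medskip\noindent\textbf{Step 4.} We show that we may take $c'=0$. Let $V\subset\C^r$ be the locus $s=0$. It has dimension $r-N$. By Lemma \ref{lem:base}(a), all $p_\nu$ vanish on $V$. By \eqref{eq:tri}, so do the sums $\sum c_ix_i^m$ for $1\le m\le r$. Thus at a point of $V$,
\[
\sum_{i\,:\,x_i=\varrho}c_i=0\qquad\text{for every }\varrho\ne0 .
\]
Suppose that $c'\ne0$. Then every nonzero coordinate in the second block also occurs in the first. So the projection of $V$ to the first block has finite fibres. This forces $r=2N$, and $V$ has a point whose coordinates in the first block are distinct and nonzero.

If $c=0$, interchange the blocks. If $c\ne0$, each of these $N$ coordinates must occur in the second block, necessarily once, and so $c'=-c$. Interchanging the blocks then fixes $\wt$ and changes the sign of every $p_\nu$, including $s_j=p_j$. Hence $p_N=\partial G/\partial t^N$ is odd in $s$. This contradicts Lemma \ref{lem:base}(b).

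\medskip\noindent\textbf{Step 5.} We now have $p_\nu=c\sum_{i\le N}\partial_{\nu,0}F^o(\wt,x_i)$ with $c\neq0$, and $\partial_xF^o(\wt,x_i)=0$. By \eqref{eq:chain}, $Y=\wt-t$ and $S=S(x_1,\dots,x_N)$ form the critical point for the parameters $(t,s/c)$. Comparing first derivatives with \eqref{eq:env} gives $F_0(t,s)=c\,\widehat F_0(t,s/c)$. Remark \ref{rmk:sign} and Lemma \ref{lem:model} give $c=1$.
\end{proof}

\subsection{The one-loop term}

From now on $t+Y=\wt$ at the critical point.

\begin{prop}\label{prop:F1}
The series $\widehat F_1$ equals the right side of \eqref{eq:det}. It has zero primary part and satisfies \eqref{eq:trr1}.
\end{prop}

\begin{proof}
Regard $t^*_{\ge1}$ as parameters, and let $(\wt_0,S)$ vary freely. Let $\Lambda$ be the map $(\wt_0,S)\mapsto(\xi,m)$ defined as follows. Put $m_j=\partial f_0/\partial S_j$ and $m=(m_j)_{j\in P}$. The vector $\xi$ consists of the $\wt^{\,\nu}_0$ with $\nu\notin P$, of $S_0$ if $\kappa=1$, and of the $\partial_{j,0}f_0$ with $j\in P$. The critical locus is $m=0$, and on it $\xi$ is as in Theorem \ref{thm:trr}. The Jacobian of $\Lambda$ is $\pm H$.

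Let $\Lambda^0$ be the same map at $t^*_{\ge1}=0$. Its Jacobian is a polynomial of weight zero in variables of positive weight, so it is constant. Let $\Theta(\wt_0,S)=\big(v(\wt),S(\bar x_1,\dots,\bar x_N)\big)$, with Jacobian
\[
\det(\partial_{\mu,0}v^\nu)\cdot\frac{\Delta(\bar x)}{\Delta(x)}\prod_i\frac{\partial\bar x_i}{\partial x_i}.
\]
Write $\Lambda^0\circ\Theta=(\bar\xi,\bar m)$. By \eqref{eq:inv} and \eqref{eq:env}, on the critical locus $\bar\xi$ is as in Theorem \ref{thm:trr}. By \eqref{eq:inv} and \eqref{eq:chain},
\[
\sum_{j=0}^\h m_jx_i^{\,j}=\sum_{j=0}^\h\bar m_j\bar x_i^{\,j}\qquad(1\le i\le N).
\]
So $(m_0,\dots,m_\h)$ is obtained from $(\bar m_0,\dots,\bar m_\h)$ by a quotient of two Vandermonde matrices. This matrix has entries symmetric in the $x_i$, first column $(1,0,\dots,0)^T$, and determinant $\Delta(\bar x)/\Delta(x)$. For both values of $\kappa$ we conclude that $m=B\bar m$, with $\det B=\Delta(\bar x)/\Delta(x)$.

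Along $m=0$, the differential of $(\xi,m)\mapsto(\bar\xi,\bar m)$ is therefore block triangular, with determinant $\det(\partial\bar\xi/\partial\xi)/\det B$. This map is $\Lambda^0\circ\Theta\circ\Lambda^{-1}$. The chain rule and \eqref{eq:f} give
\[
H\cdot\det\frac{\partial\bar\xi}{\partial\xi}=\det(\partial_{\mu,0}v^\nu)(\wt)\cdot e^{2f_1}.
\]
This is \eqref{eq:det} for $\widehat F_1$. At $t^*_{\ge1}=0$ the map $\Theta$ is the identity, so the primary part vanishes.

To prove the recursion we use Liouville's formula: if $\partial_\tau+\sum b^\alpha\partial/\partial\xi^\alpha$ annihilates the functions $\bar\xi$, then it sends $\log\det(\partial\bar\xi/\partial\xi)$ to $-\sum\partial b^\alpha/\partial\xi^\alpha$. Applied to $\mathcal D^c_{a,d}$ and $v$, it gives
\begin{equation}\label{eq:liou1}
\mathcal D^c_{a,d}\log\det(\partial_{\mu,0}v^\nu)=\sum_\nu\partial_{\nu,0}\Omega^\nu_{a,d}.
\end{equation}
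Since $\mathcal D_{a,d}$ annihilates $\partial_{s_j}F_0$, we have $\mathcal D_{a,d}\big(f(\wt)\big)=(\mathcal D^c_{a,d}f)(\wt)$ for every series $f(t)$. Together with Proposition \ref{prop:trr}(a), this shows that $\mathcal D_{a,d}\bar\xi=0$.

By \eqref{eq:env}, $\partial_{j,0}F_0=s_j$ for $j\in P$. Hence $\wt$, $\bar\xi$ and the coefficients of $\mathcal D_{a,d}$ do not depend on the $t^j_0$ with $j\in P$. So Liouville's formula applies in the variables $\xi$, and the sum over $\nu\notin P$ may be extended to all $\nu$:
\begin{align*}
\mathcal D_{a,d}\log\det\frac{\partial\bar\xi}{\partial\xi}
&=\kappa\,\partial_{s_0}\partial_{a,d}F_0+\sum_{\nu}\partial_{\nu,0}\big(\Omega^\nu_{a,d}(\wt)\big)\\
&=\kappa\,\partial_{s_0}\partial_{a,d}F_0+\sum_\nu(\partial_{\nu,0}\Omega^\nu_{a,d})(\wt)-\sum_{j\in P}\sum_\nu(\partial_{j,0}\Omega^\nu_{a,d})(\wt)\,\partial_{\nu,0}\partial_{s_j}F_0 .
\end{align*}
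Subtract \eqref{eq:liou1}, evaluated at $\wt$, and divide by two. The result is \eqref{eq:trr1} for $\widehat F_1$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems \ref{thm:def}, \ref{thm:trr} and \ref{thm:wave}]
Canonical multisections exist by Proposition \ref{prop:exist}. By Lemma \ref{lem:loc}, the resulting number depends at most on $\gamma$. We show by induction on $D$ that it equals the corresponding derivative of $\widehat F_1$ at the origin.

For $D=0$ both vanish, by \eqref{eq:deficit} and Proposition \ref{prop:F1}. For $D>0$, Proposition \ref{prop:trr}(b) expresses the number through genus-zero numbers and ordered genus-one numbers with smaller $D$. By Proposition \ref{prop:F1}, the derivative of $\widehat F_1$ has the same expression, whichever marking comes first in $\gamma$. This completes the induction.

Thus the numbers are independent of $\gamma$, and $F_1=\widehat F_1$. The remaining assertions are Propositions \ref{prop:F0} and \ref{prop:F1}.
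\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:string}]
We use the string and dilaton equations for $F^o$ \cite[Proposition 5.2]{BCT2}. The dilaton equation says that $F^o$ has degree $1$ when $x$ and all $t^a_d-\delta^a_0\delta_{d,1}$ have degree $1$. Give $Y_j$ degree $1$, $S_j$ degree $j+1$, and $s_j$ degree $0$ for $j\in P$. Then the phase has degree $1$ and $\bar x$ has degree $0$. By \eqref{eq:f}, $e^{2f_1}$ has degree $-N^2$. The Hessian has degree $-2\sum_{j\in P}(j+1)=2\kappa-N(N+1)$. So $e^{2F_1}$ has degree $N-2\kappa$, which is the dilaton equation.

The operator $\partial_{0,0}-\sum t^a_{d+1}\partial_{a,d}$ sends $F^o$ to $x$ and commutes with primary derivatives. So it annihilates $f_1$ and sends the phase to $S_0$. For $\kappa=1$ this is the parameter $s_0$. The operator therefore annihilates the critical point, $H$ and $F_1$.
\end{proof}

\section{Proof of Proposition \ref{prop:exist}}\label{s:exist}

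Choose metrics on the bundles. On $X^{[p-1]}$, multiply the unit vector of $\theta_{i_p}$ by a nonnegative continuous function vanishing exactly on $X^{[p]}$. This gives a continuous section over the closed set $X^{[p-1]}$. Let $y_p$ be any continuous extension of it to $X$.

To construct $w$, note that $X^{[D+1]}$ has dimension at most $\rk\W-2$. So a generic multisection $w'$ over it has no zeros. For each stratum $K$ with $D$ tail nodes, choose a split multisection $w_K$. We make it invariant under $\Aut K$ by using the same $w_u$ on isomorphic factors, and by adjoining to each $w_u$ its relabellings as further branches.

The multisection $w_K$ has no zeros on $K'=\iota^{-1}(X^{[D+1]})$. Since $\dim K'+1<\rk\W$, a generic homotopy on $K'$ from $w_K$ to $\iota^*w'$ has no zeros either. Make it invariant by adjoining its translates. The set $K'$ is a subcomplex in an equivariant triangulation, so it has a regular neighbourhood on which $w_K$ does not vanish. By homotopy extension, the homotopy extends to an invariant homotopy of $w_K$ on $K$, which has no zeros in this neighbourhood and is stationary outside it. Its zero set is compact.

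At the end of these homotopies we have an invariant multisection on each $K$ which agrees with $\iota^*w'$ on $K'$. The space $X^{[D]}$ is obtained from $X^{[D+1]}$ by attaching the spaces $K/\Aut K$ along $K'/\Aut K$. So these multisections glue to one on $X^{[D]}$. Extend it to $X$ using a neighbourhood retraction and a cutoff function. The result $w$ satisfies the second condition of Definition \ref{def:can}. \qed

\end{document}
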